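\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Sch{{\mathcal S}}
\def\O{\mathcal O}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cR{\mathcal R}
\def\cV{\mathcal V}
\def\cZ{\mathcal Z}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\begin{document}
\title[Time splitting and solitary waves]{Time splitting and solitary waves for nonlinear Schr\"odinger equations: stability for all time}
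\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Strang splitting for cubic and cubic-quintic Schr\"odinger equations on $\R^3$, near a solitary wave whose linearization has no nontrivial mode. Space is discretized by a spectral cutoff, or by Fourier collocation on an infinite grid, which gives the split-step Fourier method. Under an explicit CFL condition, the scheme has solitary waves of its own. We show that they are orbitally and asymptotically stable for infinite time, with constants independent of the discretization. Every finite energy solution which scatters to the solitary wave is approximated uniformly in time, up to the phase of that wave. We verify the spectral assumption, without smallness, for all but a discrete set of the ground states of the defocusing Gross--Pitaevskii equation in a well with one bound state.
\end{abstract}

\maketitle

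\section{Introduction}

\subsection{Setting}
This paper deals with the large time behavior of splitting schemes for
\begin{equation}\label{eq:NLS}
i\partial_t u+\Delta u=V(x)u+W(x)u+a|u|^2u+b|u|^4u,\qquad x\in\R^3,
\end{equation}
where $a,b\in\R$ and $V,W\in\Sch(\R^3;\R)$. The schemes treat $V$ together with the Laplacian, and $W$ together with the nonlinearity, so we write
\[
H=-\Delta+V,\qquad S(t)=e^{-itH},\qquad F(u)=Wu+a|u|^2u+b|u|^4u.
\]
The conserved energy is
\[
E(u)=\int_{\R^3}\Big(|\nabla u|^2+(V+W)|u|^2+\frac a2|u|^4+\frac b3|u|^6\Big)dx.
\]

We fix a solitary wave $e^{i\omega_*t}\phi$: here $\omega_*>0$, and $\phi\in\Sch(\R^3;\R)\setminus\{0\}$ solves $H\phi+\omega_*\phi+F(\phi)=0$. The real-linear operator $B=F'(\phi)$ is given by
\[
Br=B_1r+B_2\bar r,\qquad B_1=W+2a\phi^2+3b\phi^4,\qquad B_2=a\phi^2+2b\phi^4.
\]
Let $L_+=H+\omega_*+B_1+B_2$. For $f=(r,\bar r)$, the linearized equation is $i\partial_tf=\cL f$, where $\cL=\cL_0+\cV$ and
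\[
\cL_0=\begin{pmatrix}-\Delta+\omega_*&0\\0&\Delta-\omega_*\end{pmatrix},\qquad
\cV=\begin{pmatrix}V+B_1&B_2\\-B_2&-V-B_1\end{pmatrix}.
\]
For $\IM z\ge0$, let $R_0(z)=(\cL_0-z)^{-1}$, understood as a limit from the upper half-plane when $z$ is real. Its kernel is bounded by $1/(4\pi|x-y|)$, so it maps $L^{6/5}$ to $L^6$. A \emph{mode of frequency $z$} is a nonzero solution $f\in L^6\times L^6$ of
\[
f+R_0(z)\cV f=0.
\]
Outside the essential spectrum, modes are eigenfunctions of $\cL$. On it, they account for embedded eigenvalues and resonances.

\begin{assumption}\label{hyp}
The only modes are the multiples of $(\phi,-\phi)$, with frequency $0$. In particular $L_+$ is invertible. Moreover, $\phi':=-L_+^{-1}\phi\in\Sch(\R^3)$ satisfies $q:=\int\phi\phi'\neq0$.
\end{assumption}

If $V$, $W$ and $\phi$ are even, one may restrict all functions in this paper, modes included, to be even. This is needed when $V=W=0$, to discard translations. Assumption~\ref{hyp} is the standard one for asymptotic stability without internal modes; see \cite{SW,BP,Cu,GNT,CM}. Theorem~\ref{theo:ex} below provides examples.

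\subsection{Time discretization}

The split-step Fourier method \cite{WH} is a standard tool for computing solitary waves, and it is natural to ask how long a computed wave survives. The variational proof of orbital stability does not apply, since splitting does not conserve the energy.

Dur\'an and Sanz-Serna \cite{DS} showed that for conservative integrators applied to the one-dimensional cubic equation, the leading term of the error on a soliton grows linearly in time. For the same equation, Bambusi, Faou and Gr\'ebert \cite{BFG} considered splitting with finite differences on a large interval. Under a CFL condition, they constructed a numerical soliton and proved its orbital stability, for symmetric data, over very long but finite times. Their argument uses a modified energy as in \cite{FG}. This quantity is only almost conserved, so the argument cannot reach infinite time. For related long time results on the torus, see \cite{FGL,FW}.

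Error estimates valid for all time were obtained by Carles and Su \cite{CS} for defocusing equations whose solutions disperse completely; see also Bal \cite{Bal} for splittings of $-\Delta+V$. Small bound states are known to be asymptotically stable on a fixed lattice in continuous time \cite{CT,KPS}, and for nonlinear quantum walks \cite{Ma}. These last results involve no discretization parameter going to zero. To our knowledge, it was an open question whether a solitary wave can remain stable \emph{for all time} under a convergent splitting scheme. We give a positive answer for every wave satisfying Assumption~\ref{hyp}.

Our starting point is the idea of Carles \cite{Ca}, which extends the frequency filter of Ignat \cite{Ig}. If one localizes in the spectrum of $H$, the cutoff commutes with $S(t)$ and still obeys the kernel bounds of a Fourier multiplier. In \cite{Ca}, this yields discrete Strichartz estimates and error bounds on bounded time intervals. We consider two ways of cutting off.

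\smallbreak
\noindent{\bf (A) Spectral cutoff.} Fix $\chi\in C_c^\infty(\R;[0,1])$, supported in $[-2,2]$, with $\chi=1$ on $[-1,1]$. For $\lambda\ge1$, let
\[
\Pi=\chi^2(H/\lambda),\qquad \cE_\lambda=\mathbf 1_{(-\infty,2\lambda]}(H)L^2(\R^3),
\]
and let $N(t)$ be the flow on $\cE_\lambda$ of $i\partial_tv=\Pi F(\Pi v)$.

\smallbreak
\noindent{\bf (B) Split-step Fourier method.} Here $V=0$. Given a mesh size $h>0$, let $2\lambda=3\pi^2/h^2$. The space $\cE_\lambda$ consists of the $L^2$ functions with Fourier support in $Q_h=[-\pi/h,\pi/h]^3$, and $\Pi$ is the orthogonal projector onto it. Sampling identifies $\cE_\lambda$ with $\ell^2(h\Z^3)$, and we set
\[
(N(t)v)(x)=e^{-it(W(x)+a|v(x)|^2+b|v(x)|^4)}v(x),\qquad x\in h\Z^3.
\]

\smallbreak
In both cases, $\cE_\lambda\subset H^2$ is invariant under $S(t)$, and $H\le2\lambda$ on it. The flow $N$ preserves the $L^2$ norm, and is global. With $t_n=n\tau$, the scheme is
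\begin{equation}\label{eq:scheme}
u^{n+1}=S(\tau/2)N(\tau)S(\tau/2)u^n,\qquad u^0\in\cE_\lambda.
\end{equation}
We fix $\kappa<2\pi$, and always impose the CFL condition
\begin{equation}\label{eq:CFL}
0<2\lambda\tau\le\kappa.
\end{equation}
In case (B), the scheme is the usual explicit method, and \eqref{eq:CFL} keeps $\tau/h^2$ below $2/(3\pi)$. Limits as $\lambda\to\infty$ are understood uniformly in $\tau$ subject to \eqref{eq:CFL}.

\subsection{Main results}

\begin{theorem}\label{theo:main}
Under Assumption~\ref{hyp}, there are $\lambda_0,\eps_0>0$, constants $(C_j)_{j\ge1}$ and an open interval $I\ni\omega_*$ such that the following holds in cases {\rm (A)} and {\rm (B)}, for all $\lambda\ge\lambda_0$, all $\tau$ satisfying \eqref{eq:CFL}, and all $j\ge1$.

$(1)$ There is a smooth family $(\psi_\omega)_{\omega\in I}$ of real functions in $\cE_\lambda$ such that $e^{i\omega t_n}\psi_\omega$ solves \eqref{eq:scheme}, and
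\[
\|\psi_\omega-\phi\|_{H^2}\le C_j\big(|\omega-\omega_*|+\tau^2+\lambda^{-j}\big).
\]

$(2)$ If $u^0\in\cE_\lambda$ and $\eps:=\|u^0-\phi\|_{H^1}\le\eps_0$, there are $\theta_n\in\R$ such that
\[
\|u^n-e^{i\theta_n}\phi\|_{H^1}+\frac{|\theta_n-\omega_*t_n|}{1+t_n}\le C_j\big(\eps+\tau^2+\lambda^{-j}\big),\qquad\forall n\ge0.
\]

$(3)$ For such $u^0$, there are $\omega_+\in I$ and $v_+\in H^1$ such that
\begin{equation}\label{eq:resol}
\lim_{n\to\infty}\|u^n-e^{i\theta_n}\psi_{\omega_+}-e^{it_n\Delta}v_+\|_{H^1}=0.
\end{equation}
\end{theorem}

The next result allows data far from $\phi$, and radiation of any size.

\begin{theorem}\label{theo:conv}
Under Assumption~\ref{hyp}, let $u\in C(\R_+;H^1)\cap L^2_{\rm loc}(\R_+;W^{1,6})$ solve \eqref{eq:NLS}. Suppose that for some $u_+\in H^1$ and some real function $\vartheta$,
\begin{equation}\label{eq:resolPDE}
\lim_{t\to\infty}\|u(t)-e^{i\vartheta(t)}\phi-e^{it\Delta}u_+\|_{H^1}=0.
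\end{equation}
Let $u^0=\Pi u(0)$. In cases {\rm (A)} and {\rm (B)}, if $\lambda$ is large enough, then \eqref{eq:resol} holds for some $\theta_n$, $\omega_+$, $v_+$. As $\lambda\to\infty$, we have $\omega_+\to\omega_*$, $v_+\to u_+$ in $H^1$, and
\begin{gather*}
\sup_{n\ge0}\ \inf_{\theta\in\R}\big\|(u^n-e^{i\theta}\phi)-(u(t_n)-e^{i\vartheta(t_n)}\phi)\big\|_{H^1}\longrightarrow0,\\
\sup_{n\ge0}|E(u^n)-E(u(0))|\longrightarrow0.
\end{gather*}
\end{theorem}

Both theorems are unconditional in the following situation.

\begin{theorem}\label{theo:ex}
Let $a>0$, $b=0$ and $V+W\in C_c^\infty(\R^3)$. Suppose that $H+W$ has exactly one negative eigenvalue $-e_0$, and that $0$ is neither an eigenvalue nor a resonance of $H+W$. For each $\omega\in(0,e_0)$, the equation $H\phi+\omega\phi+F(\phi)=0$ has a unique positive solution $\phi_\omega\in\Sch(\R^3)$. The set of $\omega$ for which $\phi_\omega$ violates Assumption~\ref{hyp} has no accumulation point in $(0,e_0]$.
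\end{theorem}

The way the cutoff enters the scheme matters. The filtered scheme of \cite{Ig,Ca} converges on bounded intervals, but without potential it eventually destroys every solitary wave.

\begin{proposition}\label{prop:diss}
Let $V=W=0$, $(a,b)\neq(0,0)$ and $\lambda,\tau>0$. If $u^0\in L^2$ and
\[
u^{n+1}=\chi^2(-\Delta/\lambda)e^{i\tau\Delta}\big(e^{-i\tau(a|u^n|^2+b|u^n|^4)}u^n\big),
\]
then $\|u^n\|_{L^\infty}\to0$ as $n\to\infty$.
\end{proposition}

\begin{remark}[Linear error growth]
For $u^0=\Pi\phi$ we have $\eps=\O(\lambda^{-j})$, so Theorem~\ref{theo:main} gives
\[
\|u^n-e^{i\omega_*t_n}\phi\|_{H^1}\lesssim(\tau^2+\lambda^{-j})(1+t_n),\qquad\forall n\ge0.
\]
In our setting, the linear growth found in \cite{DS} for the leading term therefore bounds the whole error, at all times.
\end{remark}

\begin{remark}[Lie--Trotter splitting]
The map $S(\tau)N(\tau)$ is conjugate to the one in \eqref{eq:scheme} through $S(\tau/2)$. Theorem~\ref{theo:main} thus holds for it too, with $\tau$ in place of $\tau^2$, and with the complex profiles $S(\tau/2)\psi_\omega$.
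\end{remark}

\begin{remark}[Scope of the results]
The grid has to be infinite in our argument, since radiation must escape. We do not treat internal modes, traveling waves, or the one-dimensional cubic equation of \cite{DS,BFG}, whose linearization has threshold resonances.
\end{remark}

\subsection{Outline of the proof}
In Section~\ref{sec:tools}, we write the scheme as a $\tau$-periodic equation in continuous time. The cutoff then serves twice. First, it makes $S(t)\Pi$ bounded on $L^p$ and on weighted spaces for $|t|\le\tau$, so Strichartz estimates survive sampling, globally in time and at the endpoint. Second, it confines the spectrum of $S(\tau)$ to a proper arc of the unit circle. Hence the time step cannot make the wave resonate with radiation, which gives exact numerical solitary waves in Section~\ref{sec:wave}.

The linearized scheme is not close in norm to the linearized equation. In Section~\ref{sec:stri}, we show that weak closeness suffices to transfer the linear estimates, because the free group is compact between weighted spaces. In Section~\ref{sec:cv}, we deduce Theorems~\ref{theo:main} and \ref{theo:conv} from one stability statement. That statement is proved in Section~\ref{sec:stab} by the modulation method of \cite{SW,BP,GNT}, with no use of any energy. Section~\ref{sec:ex} contains the proofs of Theorem~\ref{theo:ex} and Proposition~\ref{prop:diss}.

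\subsection{Notations}
We write $\langle f,g\rangle=\int f\bar g$ and $(f,g)=\RE\langle f,g\rangle$. Let
\[
w(x)=\prod_{j=1}^3(1+x_j^2)^{-1/5},\qquad \|u\|_{Y_\pm}=\|w^{\mp1}u\|_{L^2}+\|w^{\mp1}\nabla u\|_{L^2}.
\]
Since $w\in L^{8/3}\cap L^3$, H\"older's inequality gives
\begin{equation}\label{eq:emb}
W^{1,6}\subset Y_-,\qquad Y_+\subset W^{1,6/5}.
\end{equation}
The \emph{reference spaces} are $Y_\pm$ and $W^{k,p}$, for $k\in\N$ and $1<p<\infty$. The space $Z=W^{3,6/5}$ is an algebra, embedded in $H^2$ and in $W^{1,p}$ for $6/5\le p\le6$. We fix $c>\|V\|_{L^\infty}$ and set $M=H+c$; this is an isomorphism from $W^{k+2,p}$ onto $W^{k,p}$. We write $L^p_TY$ for $L^p(0,T;Y)$. In Sections~\ref{sec:tools}--\ref{sec:stab}, $\lambda$ is large, and implicit constants are independent of $\lambda$, $\tau$ and $T$.

\section{Technical tools}\label{sec:tools}

\subsection{Estimates on the spectral localization}

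\begin{lemma}\label{lem:mult}
Let $m$ range over a bounded subset of $C_c^\infty(\R)$, and $0<\mu\le1$. The operators $m(\mu H)$ are uniformly bounded on each reference space, and for $j\ge1$,
\begin{equation}\label{eq:taylor}
\Big\|m(\mu H)g-\sum_{l<j}\frac{m^{(l)}(0)}{l!}(\mu H)^lg\Big\|_{W^{k,p}}\lesssim\mu^j\|g\|_{W^{k+2j,p}}.
\end{equation}
The same holds with $M$ in place of $H$.
\end{lemma}

\begin{proof}
For boundedness we may consider $m(\mu M)$, after translating $m$. Its kernel satisfies
\begin{equation}\label{eq:kernel}
|K(x,y)|\lesssim_l\mu^{-3/2}\big(1+\mu^{-1/2}|x-y|\big)^{-l},\qquad\forall l\ge0.
\end{equation}
For $m=\chi^2$, this is the kernel bound of \cite{Ca}. As we need general $m$, we recall the classical proof by finite speed of propagation \cite{CGT}.

Let $\gamma(s)=e^{2s^2}m(s^2)$, and let $p_x$ be the kernel of $e^{-\mu M}$ with one variable frozen at $x$. Then $K(x,y)=\langle\gamma(\sqrt{\mu M})p_y,p_x\rangle$, and $p_x$ is dominated by the free heat kernel. We have
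\[
\gamma(\sqrt{\mu M})=\frac1{2\pi}\int_\R\hat\gamma(t)\cos(t\sqrt{\mu M})\,dt.
\]
By finite speed of propagation, the $L^2$ norm of this operator between two sets at distance $\ell$ is $\O((1+\ell/\sqrt\mu)^{-l})$. Split $p_x$ into its parts inside and outside the ball of center $x$ and radius $|x-y|/4$, and do the same for $p_y$. This gives \eqref{eq:kernel}.

Since $w(x)/w(y)\lesssim(1+|x-y|)^{6/5}$, Young's inequality shows that $m(\mu M)$ is bounded on $L^p$ and on $L^2(w^{\pm2}dx)$. It commutes with $M$, and elliptic regularity gives
\[
\|u\|_{W^{2k,p}}\approx\|M^ku\|_{L^p},\qquad \|w^{\pm1}u\|_{H^2}\approx\|w^{\pm1}u\|_{L^2}+\|w^{\pm1}Mu\|_{L^2}.
\]
Interpolation then covers all reference spaces. Finally, the difference in \eqref{eq:taylor} equals
\[
\frac1{(j-1)!}\int_0^1(1-s)^{j-1}m^{(j)}(s\mu H)(\mu H)^jg\,ds.\qedhere
\]
\end{proof}

\subsection{The grid as a cutoff}
The next lemma puts cases (A) and (B) in the same form.

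\begin{lemma}\label{lem:grid}
There are an operator $J:L^2\to\cE_\lambda$ commuting with complex conjugation, and a real potential $W_\lambda$, with the following properties. Let $F_\lambda$ denote $F$ with $W$ replaced by $W_\lambda$.

$(1)$ $N$ is the flow on $\cE_\lambda$ of $i\partial_tv=JF_\lambda(\Pi v)$. The differential of the right hand side is symmetric on $\cE_\lambda$ for $(\cdot,\cdot)$.

$(2)$ For every $j$, $W_\lambda-W=\O(\lambda^{-j})$ in $\Sch$.

$(3)$ $\Pi$ and $J$ are uniformly bounded on each reference space, and
\[
\|(\Pi-1)g\|_{W^{k,p}}+\|(J-1)g\|_{W^{k,p}}\lesssim\lambda^{-j}\|g\|_{W^{k+2j,p}}.
\]
\end{lemma}

\begin{proof}
In case (A), take $J=\Pi$ and $W_\lambda=W$, and use Lemma~\ref{lem:mult}.

In case (B), choose a real even $\zeta\in C_c^\infty((-3\pi/2,3\pi/2)^3)$ whose translates by $2\pi\Z^3$ sum to one. In particular $\zeta=1$ near the origin. Set
\[
\widehat{W_\lambda}(\xi)=\zeta(h\xi)\sum_{k\in\Z^3}\widehat W(\xi-2\pi k/h).
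\]
Then (2) holds, and $W_\lambda=W$ on $h\Z^3$ by Poisson's formula. For $v\in\cE_\lambda$, the Fourier support of $F_\lambda(v)$ lies in $5Q_h$. The element of $\cE_\lambda$ with the same grid values as $F_\lambda(v)$ is therefore $JF_\lambda(v)$, where
\[
Jg=\Pi(d_hg),\qquad d_h(x)=\sum_{k\in\Z^3,\ |k|_\infty\le2}e^{2i\pi k\cdot x/h}.
\]
Since $d_h$ is real and $F'_\lambda(v)$ is pointwise symmetric, (1) follows.

For (3), let $\|\cdot\|$ be the norm of $L^p$ or of $L^2(w^{\pm2}dx)$. In each variable, $\Pi$ is a combination of two modulated Hilbert transforms. The Hilbert transform is bounded on $L^p(\R)$, and on $L^2(\R)$ with an $A_2$ weight \cite{HMW}, such as $(1+x^2)^{\pm2/5}$. So $\Pi$ is uniformly bounded for $\|\cdot\|$, and on the reference spaces because it commutes with derivatives.

Let $\varrho=\chi(-h^2\Delta)$. Comparing Fourier supports, we find
\[
\Pi-1=(\Pi-1)(1-\varrho),\qquad J-\Pi=\Pi(d_h-1)(1-\varrho).
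\]
Now (3) follows from $|d_h|\le125$ and the Bernstein inequalities
\[
\|\partial^\alpha\Pi g\|\lesssim h^{-|\alpha|}\|g\|,\qquad\|(1-\varrho)g\|\lesssim h^l\|\nabla^lg\|\quad(l\ge0).\qedhere
\]
\end{proof}

\subsection{The scheme as a periodic equation}
Let $\eta_t$ be the $\tau$-periodic function equal to $t-\tau/2$ on $[0,\tau)$. It has mean zero, and is odd away from the points $t_n$. For a solution of \eqref{eq:scheme}, define
\[
U(t)=S(\eta_t)N(t-t_n)S(\tau/2)u^n,\qquad t_n\le t<t_{n+1}.
\]
Then $U$ is continuous with values in $\cE_\lambda$, $U(t_n)=u^n$, and since $\Pi$ commutes with $S$,
\begin{equation}\label{eq:U}
i\partial_tU=HU+\cF_t(U),\qquad \cF_t(u):=\tilde A_tF_\lambda(A_tu),
\end{equation}
where $A_t=S(-\eta_t)\Pi$ and $\tilde A_t=S(\eta_t)J$. Conversely, any $\cE_\lambda$-valued solution of \eqref{eq:U} yields a solution of \eqref{eq:scheme}. By Lemma~\ref{lem:grid}, $\cF_t'(u)$ is symmetric on $\cE_\lambda$. We also have, for almost every $t$,
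\begin{equation}\label{eq:sym}
\cF_t(e^{i\theta}u)=e^{i\theta}\cF_t(u),\qquad\overline{\cF_t(u)}=\cF_{-t}(\bar u).
\end{equation}

Fix a real $\tilde\chi\in C_c^\infty((-2\pi,2\pi))$, equal to one near $[0,\kappa]$. By \eqref{eq:CFL},
\begin{equation}\label{eq:tchi}
\tilde\chi(\tau H)=\tilde\chi(\tau M)=1\quad\text{on }\cE_\lambda.
\end{equation}
On $\cE_\lambda$, we thus have $S(\pm\eta_t)=m(\tau H)$ with $m(y)=e^{\mp iy\eta_t/\tau}\tilde\chi(y)$. By Lemmas~\ref{lem:mult} and \ref{lem:grid}, \emph{$A_t$ and $\tilde A_t$ are uniformly bounded on each reference space}, and
\begin{equation}\label{eq:A}
\|(A_t-1)g\|_{W^{k,p}}+\|(\tilde A_t-1)g\|_{W^{k,p}}\lesssim\lambda^{-1}\|g\|_{W^{k+2,p}}.
\end{equation}

\begin{remark}
On $[t_n,t_{n+1})$, we have $A_tS(t)=\Pi S(t_n+\tau/2)$. The boundedness of $A_t$ therefore gives
\[
\tau\sum_{n\ge0}\|\Pi S(t_n+\tau/2)g\|_{L^6}^2\lesssim\int_0^\infty\|S(t)g\|_{L^6}^2dt.
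\]
This boundedness is the form in which we use the discrete Strichartz estimates of \cite{Ig,Ca}.
\end{remark}

\section{Strichartz estimates}\label{sec:stri}

\subsection{The free group}
By the endpoint estimates of Keel and Tao \cite{KT}, solutions of $i\partial_tv+\Delta v=g$ satisfy, for $0<T\le\infty$,
\begin{equation}\label{eq:KT}
\|v\|_{L^\infty_TH^1}+\|v\|_{L^2_TW^{1,6}}\lesssim\|v(0)\|_{H^1}+\|g\|_{L^2_TW^{1,6/5}}.
\end{equation}

\begin{lemma}\label{lem:compact}
For $t>0$, the operator $e^{it\Delta}:Y_+\to Y_-$ is compact and depends continuously on $t$ in norm. Its norm is $\O((1+t)^{-9/8})$.
\end{lemma}

\begin{proof}
As $\nabla$ commutes with the group, it suffices to study $we^{it\Delta}w$ on $L^2$. The bound follows from unitarity, the dispersive estimate from $L^{8/7}$ to $L^8$, and $w\in L^{8/3}$. If $w$ is replaced by $w\mathbf 1_{|x|<R}$, the operator is Hilbert--Schmidt and continuous in $t>0$. These truncations converge in norm as $R\to\infty$, uniformly in $t$.
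\end{proof}

For a bounded real function $\nu$, define
\[
\cD_\nu g(t)=\int_0^te^{-i\int_s^t\nu}e^{i(t-s)\Delta}g(s)\,ds,
\]
and write $\cD$ when $\nu\equiv\omega_*$. By Lemma~\ref{lem:compact}, $\cD_\nu$ is bounded from $L^2_TY_+$ to $L^2_TY_-$, and
\begin{equation}\label{eq:Dnu}
\|\cD_\nu-\cD\|\lesssim\int_0^\infty\frac{\min(1,t\|\nu-\omega_*\|_{L^\infty})}{(1+t)^{9/8}}\,dt\lesssim\|\nu-\omega_*\|_{L^\infty}^{1/8}.
\end{equation}
This way of handling a varying frequency is due to Beceanu \cite{Be}.

\subsection{Continuous time}
Let $L=H+\omega_*+B$, so that $L(i\phi)=0$ and $L\phi'=-\phi$. Set
\[
Pr=q^{-1}(r,\phi)\,\phi'+q^{-1}(r,i\phi')\,i\phi.
\]
This is a projector onto the real span of $\phi'$ and $i\phi$. As $L$ is symmetric, both $-iLPr$ and $P(-iLr)$ equal $q^{-1}(r,\phi)i\phi$. Hence $P$ commutes with $-iL$, and $(-iL)^2P=0$. We damp these two directions by setting
\[
\cB=-i(V+B)-P:Y_-\to Y_+.
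\]

\begin{proposition}\label{prop:cont}
Under Assumption~\ref{hyp}, $1-\cD\cB$ is invertible on $L^2_TY_-$, and its inverse is bounded uniformly in $T$.
\end{proposition}

\begin{proof}
Complexify through $r\mapsto(r,\bar r)$. The transform $f\mapsto\int_0^\infty e^{izt}f(t)dt$ turns $1-\cD\cB$ into multiplication by
\[
1+R_0(z)(\cV-iP),\qquad\IM z\ge0.
\]
By Lemma~\ref{lem:compact} and the Riemann--Lebesgue lemma, the second term is compact on $Y_-\times Y_-$. It is continuous on the closed half-plane, holomorphic inside, and tends to zero at infinity.

Let $f$ be in the kernel of this multiplier. Then $(\cL-z-iP)f=0$ in $\Sch'$, and applying $P$ gives $(\cL-z-i)Pf=0$. Since $\cL^2P=0$ and $z+i\neq0$, we get $Pf=0$. Thus $f=-R_0(z)\cV f\in L^6\times L^6$, and $f$ is a multiple of $(\phi,-\phi)$ by Assumption~\ref{hyp}. This vector lies in the range of $P$, so $f=Pf=0$.

By the Fredholm alternative, the multiplier has a bounded holomorphic inverse. By the Paley--Wiener theorem, this inverse defines a bounded causal operator on $L^2(\R_+;Y_-\times Y_-)$. Causality allows us to restrict it to $(0,T)$.
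\end{proof}

\subsection{Discrete time}
The counterpart of $\cB$ for the scheme is
\[
\cB_t=-i\big(V+\tilde A_tBA_t\big)-P,
\]
which is uniformly bounded from $Y_-$ to $Y_+$.

\begin{proposition}\label{prop:disc}
Under Assumption~\ref{hyp}, there is $\delta_0>0$ such that for $\lambda$ large and $\|\nu-\omega_*\|_{L^\infty}\le\delta_0$,
\[
\|r\|_{L^2_TY_-}\lesssim\|r-\cD_\nu\cB_tr\|_{L^2_TY_-},\qquad\forall r\in L^2_TY_-.
\]
\end{proposition}

\begin{proof}
We first show that, uniformly in $T$,
\begin{equation}\label{eq:weak}
\|\cD(\cB_t-\cB)\cD\|_{L^2_TY_+\to L^2_TY_-}\longrightarrow0\quad\text{as }\lambda\to\infty.
\end{equation}
By Lemma~\ref{lem:compact}, the convolution kernel of $\cD$ is integrable with values in the compact operators. So $\cD$ is a norm limit, uniformly in $T$, of finite sums of operators
\[
g\longmapsto\Big(\int_0^t\alpha(t-s)\langle g(s),\varphi_1\rangle ds\Big)\varphi_2,\qquad\alpha\in L^1(\R_+),\quad\varphi_1,\varphi_2\in\Sch.
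\]
If both factors $\cD$ are replaced by such operators, \eqref{eq:weak} holds, because \eqref{eq:A} gives $\sup_t|\langle(\cB_t-\cB)\varphi,\tilde\varphi\rangle|=\O(\lambda^{-1})$ for fixed $\varphi,\tilde\varphi\in\Sch$. Since $\cB_t$ is uniformly bounded, \eqref{eq:weak} follows.

Let $\cK=\cD\cB$ and $\tilde\cK=\cD_\nu\cB_t$. By \eqref{eq:Dnu} and \eqref{eq:weak}, $(\cK-\tilde\cK)\tilde\cK$ is arbitrarily small when $\delta_0$ is small and $\lambda$ is large. We now use an identity from the theory of Nystr\"om's method \cite{An}:
\[
(1-\cK+\tilde\cK)(1-\tilde\cK)=1-\cK+(\cK-\tilde\cK)\tilde\cK.
\]
The right hand side has a uniformly bounded inverse by Proposition~\ref{prop:cont}. Hence $1-\tilde\cK$ has a uniformly bounded left inverse.
\end{proof}

\section{Numerical solitary waves}\label{sec:wave}

Let $\cZ$ be the real Banach space of continuous $\tau$-periodic maps $\Phi:\R\to Z$ such that $\Phi(-t)=\overline{\Phi(t)}$, with the supremum norm.

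\begin{proposition}\label{prop:wave}
Under Assumption~\ref{hyp}, there is an open interval $I\ni\omega_*$ with the following property. For $\lambda$ large, there is a smooth map $I\ni\omega\mapsto\Phi_\omega\in\cZ$ such that $\Phi_\omega(t)\in\cE_\lambda$ and
\begin{equation}\label{eq:Phi}
i\partial_t\Phi_\omega=(H+\omega)\Phi_\omega+\cF_t(\Phi_\omega).
\end{equation}
Each derivative $\partial_\omega^k\Phi_\omega$ is uniformly bounded in $\cZ$, and for every $j$,
\begin{equation}\label{eq:close}
\|\Phi_\omega-\phi\|_\cZ\lesssim|\omega-\omega_*|+\tau^2+\lambda^{-j},\qquad
\|\partial_\omega\Phi_\omega-\phi'\|_\cZ\lesssim|\omega-\omega_*|+\lambda^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{The periodic problem.} For $0\le s\le1$, let
\[
m_s(y)=\frac{y/2}{\sin(y/2)}\,e^{i(1/2-s)y}\,\tilde\chi(y).
\]
These functions form a bounded subset of $C_c^\infty(\R)$, because $\tilde\chi$ is supported in $(-2\pi,2\pi)$. This is where $\kappa<2\pi$ is needed. For $g$ bounded and $\tau$-periodic with values in $Z$, set
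\[
\cG g(t)=M^{-1}\int_0^1m_s(\tau M)g(t-s\tau)\,ds.
\]
This is a continuous function of $t$. Since $\overline{m_s}=m_{1-s}$, the operator $\cG$ preserves the symmetry $g(-t)=\overline{g(t)}$. If $g$ takes its values in $\cE_\lambda$, then \eqref{eq:tchi} gives
\[
\cG g(t)=i(1-e^{-i\tau M})^{-1}\int_{t-\tau}^te^{-i(t-s)M}g(s)\,ds,
\]
and therefore
\begin{equation}\label{eq:G}
(i\partial_t-M)\cG g=-g.
\end{equation}
We look for zeros of
\[
\Xi(\omega,\Phi)=\Phi+\cG\big[(\omega-c)\Phi+\cF_t(\Phi)\big].
\]
By \eqref{eq:sym}, $\Xi$ maps $\R\times\cZ$ to $\cZ$. It is a polynomial map with uniformly bounded coefficients, since $Z$ is an algebra.

\emph{The residual.} Lemmas~\ref{lem:mult} and \ref{lem:grid} give, in every $W^{k,6/5}$,
\[
\cF_t(\phi)=F(\phi)+\eta_t\big(B(iH\phi)-iHF(\phi)\big)+\O(\tau^2+\lambda^{-j}).
\]
Moreover, $m_s(\tau M)=1+i(\frac12-s)\tau M+\O(\tau^2)$ from $W^{7,6/5}$ to $Z$. The terms of order $\tau$ disappear after integration in $s$, because $\eta$ and $\frac12-s$ have mean zero. As $(\omega_*-c)\phi+F(\phi)=-M\phi$, we obtain
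\[
\|\Xi(\omega_*,\phi)\|_\cZ\lesssim\tau^2+\lambda^{-j}.
\]

\emph{The differential.} The operators $m_s(\tau M)$, $A_t$ and $\tilde A_t$ differ from the identity by $\O(\lambda^{-1})$ from $Z$ to $W^{1,6/5}$, and $M^{-1}$ maps $W^{1,6/5}$ back to $Z$. The coefficients of $F_\lambda'(A_t\phi)-B$ are $\O(\lambda^{-1})$ in $Z$. Denote by $\Psi_0$ the time average of $\Psi\in\cZ$, which is real-valued. Up to $\O(\lambda^{-1})$ in operator norm, $\partial_\Phi\Xi(\omega_*,\phi)$ is then the map
\[
\Psi\longmapsto(\Psi-\Psi_0)+M^{-1}L_+\Psi_0.
\]
The operator $L_+:Z\to W^{1,6/5}$ is injective, and it is a compact perturbation of the isomorphism $-\Delta+\omega_*$. It is thus invertible, and $\partial_\Phi\Xi(\omega_*,\phi)$ has a uniformly bounded inverse.

The implicit function theorem now applies with uniform constants. It provides $I$, $\Phi_\omega$, the bounds on the derivatives, and the first estimate in \eqref{eq:close}. The second follows from $\partial_\Phi\Xi\cdot\partial_\omega\Phi_\omega=-\cG\Phi_\omega$ and $L_+\phi'=-\phi$.

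\emph{The equation.} Let $\Phi^\perp$ be the component of $\Phi_\omega$ in $\cE_\lambda^\perp$. As $\cF_t$ takes its values in $\cE_\lambda$, we have $\Phi^\perp=(c-\omega)\cG\Phi^\perp$. On $\cE_\lambda^\perp$ we have $M\ge2\lambda/3$, so
\[
\|\Phi^\perp\|_{L^\infty L^2}\lesssim\lambda^{-1}\|\Phi^\perp\|_{L^\infty L^2}.
\]
Hence $\Phi^\perp=0$, and \eqref{eq:G} yields \eqref{eq:Phi}.
\end{proof}

We set $\psi_\omega=\Phi_\omega(0)$, which is real. Since $e^{i\omega t}\Phi_\omega(t)$ solves \eqref{eq:U}, the first point of Theorem~\ref{theo:main} is proved. Shrinking $I$, we may also assume that $|(\Phi_\omega,\partial_\omega\Phi_\omega)-q|\le|q|/2$.

\section{Stability implies convergence}\label{sec:cv}

We measure radiation with the norms
\[
\|r\|_{X_T}=\|r\|_{L^2_TW^{1,6}}+\|r\|_{L^\infty_T(L^3\cap L^6)},\qquad\|\rho\|_*=\|e^{it\Delta}\rho\|_{X_\infty}.
\]
By \eqref{eq:KT}, $\|\rho\|_*\lesssim\|\rho\|_{H^1}$. Dispersion and density then give
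\begin{equation}\label{eq:tail}
\lim_{t\to+\infty}\|e^{it\Delta}\rho\|_*=0,\qquad\forall\rho\in H^1.
\end{equation}
The following statement is proved in Section~\ref{sec:stab}.

\begin{proposition}\label{prop:stab}
Under Assumption~\ref{hyp}, there is $\eps_1>0$ such that the following holds for $\lambda$ large. Let $U$ solve \eqref{eq:U}, with
\[
U(0)=e^{i\theta_*}\psi_{\omega_*}+\rho,\qquad\theta_*\in\R,\quad\rho\in\cE_\lambda,\quad\|\rho\|_*\le\eps_1.
\]
There are Lipschitz functions $\theta:\R_+\to\R$ and $\omega:\R_+\to I$ such that, with $v(t)=U(t)-e^{i\theta(t)}\Phi_{\omega(t)}(t)$,
\begin{gather*}
|\theta(0)-\theta_*|+\sup_{t\ge0}\big(|\omega(t)-\omega_*|+\|v(t)-e^{it\Delta}\rho\|_{H^1}\big)\lesssim\|\rho\|_*,\\
\int_0^\infty\big(|\dot\omega|+|\dot\theta-\omega|\big)dt\lesssim\|\rho\|_*^2.
\end{gather*}
Moreover, $\omega(t)$ has a limit in $I$, and $e^{-it\Delta}v(t)$ has a limit in $H^1$, as $t\to\infty$.
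\end{proposition}

\subsection{Proof of Theorem~\ref{theo:main}}
Take $\theta_*=0$ and $\rho=u^0-\psi_{\omega_*}$. By \eqref{eq:close},
\[
\|\rho\|_*\lesssim\|\rho\|_{H^1}\lesssim\eps+\tau^2+\lambda^{-j},
\]
so Proposition~\ref{prop:stab} applies. Let $\theta_n=\theta(t_n)$. Periodicity gives $u^n=e^{i\theta_n}\psi_{\omega(t_n)}+v(t_n)$, and
\[
|\theta(t)-\omega_*t|\le|\theta(0)|+\|\dot\theta-\omega\|_{L^1}+t\,\|\omega-\omega_*\|_{L^\infty}.
\]
Points (2) and (3) follow. \qed

\subsection{Convergence on bounded intervals}

\begin{lemma}\label{lem:finite}
Let $u\in C([0,T];H^1)\cap L^2_TW^{1,6}$ solve \eqref{eq:NLS}, with $T<\infty$, and let $U$ solve \eqref{eq:U} with $U(0)=\Pi u(0)$. Then $U\to u$ in $L^\infty_TH^1$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Let $Y=W^{1,30/13}$, which embeds into $L^5\cap L^{10}$. By interpolation, the left hand side of \eqref{eq:KT} controls the $L^{10}_TY$ norm. In particular $u\in L^{10}_TY$. H\"older's inequality, with $\frac{13}{30}+\frac25=\frac56$, gives
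\[
\|V(f-g)\|_{W^{1,6/5}}+\|\cF_t(f)-\cF_t(g)\|_{W^{1,6/5}}\lesssim\big(1+\|f\|_Y^4+\|g\|_Y^4\big)\|f-g\|_Y,
\]
and the same holds for $F$. By \eqref{eq:A} and density, $A_t$ and $\tilde A_t$ tend strongly to the identity on $Y$ and on $W^{1,6/5}$. So $\cF_t(u)\to F(u)$ in $L^2_TW^{1,6/5}$, by dominated convergence.

Let $e=U-u$. On an interval $[s,s']\subset[0,T]$, \eqref{eq:KT} yields
\[
\|e\|_{L^\infty H^1\cap L^{10}Y}\lesssim\|e(s)\|_{H^1}+o(1)+\big(|s'-s|^{2/5}+\|u\|_{L^{10}Y}^4+\|e\|_{L^{10}Y}^4\big)\|e\|_{L^{10}Y}.
\]
Split $[0,T]$, independently of $\lambda$, into finitely many intervals on which the first two terms in the parenthesis are small. As $e(0)\to0$ in $H^1$, a continuity argument on each successive interval proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:conv}}
Let $\eps>0$ be small. By \eqref{eq:resolPDE} and \eqref{eq:tail}, there is $T$ such that
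\[
\|u(t)-e^{i\vartheta(t)}\phi-e^{it\Delta}u_+\|_{H^1}+\|e^{it\Delta}u_+\|_*\le\eps,\qquad\forall t\ge T.
\]
For $\lambda$ large, $\|U-u\|_{H^1}\le\eps$ on $[0,T+1]$ by Lemma~\ref{lem:finite}, and $\|\psi_{\omega_*}-\phi\|_{H^1}\le\eps$. Choose $t_m\in[T,T+1]$, and write $u^m=e^{i\vartheta(t_m)}\psi_{\omega_*}+\rho$. Then
\[
\|\rho-e^{it_m\Delta}u_+\|_{H^1}\le3\eps,\qquad\|\rho\|_*\lesssim\eps.
\]
We apply Proposition~\ref{prop:stab} to $U(t_m+\cdot)$. It gives \eqref{eq:resol}, with $|\omega_+-\omega_*|+\|v_+-u_+\|_{H^1}\lesssim\eps$, and
\begin{equation}\label{eq:late}
\sup_{n\ge m}\|u^n-e^{i\theta_n}\phi-e^{it_n\Delta}u_+\|_{H^1}\lesssim\eps.
\end{equation}
The pair $(\omega_+,v_+)$ does not depend on $m$. Indeed, $v_+$ is the weak limit of $e^{-it_n\Delta}u^n$, and $\omega\mapsto\|\psi_\omega\|_{L^2}$ is strictly monotone on $I$. Since $\eps$ is arbitrary, only the claim on the energy remains.

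As $t\to\infty$, $e^{it\Delta}u_+$ tends to zero weakly in $H^1$ and strongly in $L^3\cap L^6$. Hence
\[
E(e^{i\theta}\phi+e^{it\Delta}u_+)\longrightarrow E(\phi)+\|\nabla u_+\|_{L^2}^2,
\]
uniformly in $\theta$. By \eqref{eq:resolPDE} and conservation of energy, this limit is $E(u(0))$. As $E$ is Lipschitz on bounded subsets of $H^1$, we conclude by taking $T$ large, using \eqref{eq:late} for $n\ge m$ and Lemma~\ref{lem:finite} for $n\le m$. \qed

\section{Stability}\label{sec:stab}

We now prove Proposition~\ref{prop:stab}. Let $\eps=\|\rho\|_*$. Primes on $\Phi$ denote derivatives with respect to $\omega$.

\subsection{Modulation}
We seek a decomposition
\begin{equation}\label{eq:decomp}
U=e^{i\theta}(\Phi+r),\qquad\Phi=\Phi_{\omega(t)}(t),\qquad(r,\Phi)=(r,i\Phi')=0.
\end{equation}
View the two orthogonality conditions as equations for $(\omega,\theta)$. Their Jacobian matrix is $-(\Phi,\Phi')\,\mathrm{Id}+\O(\|r\|_{L^3})$, and their second derivatives are bounded when $\|r\|_{L^3}\le1$. Since $\|\rho\|_{L^3}\le\eps$, the implicit function theorem gives \eqref{eq:decomp} at $t=0$, with
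\begin{equation}\label{eq:init}
|\theta(0)-\theta_*|+|\omega(0)-\omega_*|+\|e^{i\theta(0)}r(0)-\rho\|_{H^1}\lesssim\eps,\qquad\|r(0)\|_*\lesssim\eps.
\end{equation}
Let $\delta>0$ be a small constant, to be fixed below, and let $\eps\ll\delta$. The same theorem continues the decomposition, with $\theta,\omega$ continuous and piecewise $C^1$, as long as
\begin{equation}\label{eq:boot}
\|r\|_{X_T}+\sup_{[0,T]}|\omega-\omega_*|\le\delta.
\end{equation}
The left hand side is continuous in $T$, because $r$ is continuous with values in $\cE_\lambda\subset H^2$. We assume \eqref{eq:boot}, and improve it.

Set
\[
\gamma=\dot\theta-\omega,\qquad L_t=H+\omega+\cF_t'(\Phi),\qquad\cR=\cF_t(\Phi+r)-\cF_t(\Phi)-\cF_t'(\Phi)r.
\]
By \eqref{eq:U} and \eqref{eq:Phi},
\begin{equation}\label{eq:r}
i\partial_tr=L_tr+\gamma(\Phi+r)-i\dot\omega\Phi'+\cR.
\end{equation}

The term $\cR$ is the image under $\tilde A_t$ of a sum of products of three or five factors. These factors are $A_t\Phi$, $A_tr$ or their conjugates, and at least two of them involve $r$. Estimating every factor in $L^6$, we get
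\begin{equation}\label{eq:R1}
\|\cR\|_{L^2+L^{6/5}}\lesssim\|r\|_{L^6}^2.
\end{equation}
For the $W^{1,6/5}$ norm, we estimate in $L^6$ one factor involving $r$, choosing the differentiated one if the derivative falls on such a factor. We estimate the other factors in $L^3$ for cubic terms, and in $L^6$ for quintic terms. This gives
\begin{equation}\label{eq:R2}
\|\cR\|_{W^{1,6/5}}\lesssim\|r\|_{L^3\cap L^6}\|r\|_{W^{1,6}}\le\delta\|r\|_{W^{1,6}}.
\end{equation}

Gauge invariance, \eqref{eq:Phi}, and the derivative of \eqref{eq:Phi} with respect to $\omega$ yield
\[
L_t(i\Phi)=-\partial_t\Phi,\qquad L_t\Phi'=i\partial_t\Phi'-\Phi,
\]
where $\partial_t$ is taken at fixed $\omega$. Since $L_t$ is symmetric on $\cE_\lambda$,
\[
(-iL_tr,\Phi)+(r,\partial_t\Phi)=0,\qquad(-iL_tr,i\Phi')+(r,i\partial_t\Phi')=(r,\Phi)=0.
\]
So when we differentiate the orthogonality conditions, the linear terms cancel exactly, and we are left with
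\begin{align*}
\dot\omega\,(\Phi-r,\Phi')+\gamma\,(ir,\Phi)&=-(i\cR,\Phi),\\
\gamma\,(\Phi+r,\Phi')-\dot\omega\,(r,i\Phi'')&=-(\cR,\Phi').
\end{align*}
For $\delta$ small, this system is uniformly invertible, and \eqref{eq:R1} gives
\begin{equation}\label{eq:mod}
|\dot\omega|+|\gamma|\lesssim\|r\|_{L^6}^2.
\end{equation}
In particular, $\nu:=\dot\theta$ satisfies $|\nu-\omega_*|\lesssim\delta$, and Proposition~\ref{prop:disc} applies if $\delta$ is small.

\subsection{Closing the estimates}
We rewrite \eqref{eq:r} as
\[
\partial_tr=i\Delta r-i\nu r+\cB_tr-ig,
\]
where
\[
g=\tilde A_t\big(F_\lambda'(A_t\Phi)-B\big)A_tr+iPr+\gamma\Phi-i\dot\omega\Phi'+\cR.
\]
By \eqref{eq:A} and \eqref{eq:close}, the coefficients of $F_\lambda'(A_t\Phi)-B$ are $\O(\delta+\lambda^{-1})$ in $Z\subset W^{1,3/2}$. By \eqref{eq:decomp},
\[
(r,\phi)=(r,\phi-\Phi),\qquad(r,i\phi')=(r,i\phi'-i\Phi'),
\]
so $\|Pr\|_Z\lesssim(\delta+\lambda^{-1})\|r\|_{L^6}$. Together with \eqref{eq:R2} and \eqref{eq:mod}, this shows that
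\[
\|g\|_{L^2_TW^{1,6/5}}\lesssim(\delta+\lambda^{-1})\|r\|_{X_T}.
\]
Duhamel's formula reads
\[
r-\cD_\nu\cB_tr=e^{-i(\theta(t)-\theta(0))}e^{it\Delta}r(0)-i\cD_\nu g.
\]
We estimate the right hand side in $L^2_TW^{1,6}$ by \eqref{eq:init} and \eqref{eq:KT}. Proposition~\ref{prop:disc} and \eqref{eq:emb} then give
\[
\|\cB_tr\|_{L^2_TW^{1,6/5}}\lesssim\|r\|_{L^2_TY_-}\lesssim\eps+(\delta+\lambda^{-1})\|r\|_{X_T}.
\]
The function $v=e^{i\theta}r$ solves
\begin{equation}\label{eq:v}
i\partial_tv+\Delta v=e^{i\theta}(i\cB_tr+g).
\end{equation}
Using \eqref{eq:KT} and \eqref{eq:init} once more,
\begin{equation}\label{eq:final}
\|v-e^{it\Delta}\rho\|_{L^\infty_TH^1\cap L^2_TW^{1,6}}\lesssim\eps+(\delta+\lambda^{-1})\|r\|_{X_T}.
\end{equation}
By Sobolev embedding, $\|r\|_{X_T}=\|v\|_{X_T}\lesssim\eps+(\delta+\lambda^{-1})\|r\|_{X_T}$. We fix $\delta$ small, and take $\lambda$ large, so that the last term is absorbed. Then
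\[
\|r\|_{X_T}\lesssim\eps,\qquad\int_0^T\big(|\dot\omega|+|\gamma|\big)dt\lesssim\eps^2,\qquad\sup_{[0,T]}|\omega-\omega_*|\lesssim\eps.
\]
If $\eps_1$ is small enough, \eqref{eq:boot} holds with $\delta/2$. Hence all these bounds, and \eqref{eq:final}, hold with $T=\infty$. Finally, $\omega$ converges because $\dot\omega\in L^1$, and $e^{-it\Delta}v$ converges in $H^1$ because the right hand side of \eqref{eq:v} belongs to $L^2(\R_+;W^{1,6/5})$. \qed

\section{An example and a counterexample}\label{sec:ex}

\subsection{Proof of Theorem~\ref{theo:ex}}
\emph{The ground states.} For $0<\omega<e_0$, the functional $E_\omega(u)=E(u)+\omega\|u\|_{L^2}^2$ is coercive and weakly lower semicontinuous on $H^1$, and takes negative values. It therefore has a positive minimizer $\phi=\phi_\omega$, which is smooth and decays exponentially. Let
\[
L_-=H+W+\omega+a\phi^2,\qquad L_+=L_-+2a\phi^2.
\]
For any positive solution $\phi$, the operator $L_-$ is nonnegative with kernel spanned by $\phi$, and
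\[
E_\omega(u)-E_\omega(\phi)=\langle L_-u,u\rangle+\frac a2\int(|u|^2-\phi^2)^2.
\]
This proves uniqueness. Since $H+W$ has a single negative eigenvalue, which is simple, the min-max principle gives
\begin{equation}\label{eq:gap}
L_-\ge\omega\quad\text{on }\phi^\perp.
\end{equation}
The operator $L_+$ is positive definite, so $q=-\langle L_+^{-1}\phi,\phi\rangle\neq0$.

For $\alpha>0$ small, the implicit function theorem gives a local analytic branch of solutions in $e^{-\alpha\langle x\rangle}H^2$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. These solutions are positive, because $0$ remains the lowest eigenvalue of $L_-$. So this branch is $\omega\mapsto\phi_\omega$. Testing the equation against $\phi$, we get
\[
a\|\phi\|_{L^4}^4\le(e_0-\omega)\|\phi\|_{L^2}^2,\qquad\|\nabla\phi\|_{L^2}^2+\omega\|\phi\|_{L^2}^2\le\|V+W\|_{L^2}\|\phi\|_{L^4}^2.
\]
Thus $\phi_\omega\to0$ in $H^1$ as $\omega\to e_0$, and we set $\phi_{e_0}=0$.

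\smallbreak
\emph{Modes which are not embedded.} Let $\omega<e_0$. A mode $(f_1,f_2)$ of frequency $z$ solves
\begin{equation}\label{eq:mode}
(L_--z)f_1+a\phi^2(f_1+f_2)=0,\qquad(L_-+z)f_2+a\phi^2(f_1+f_2)=0.
\end{equation}
By the symmetry $(f_1,f_2,z)\mapsto(\bar f_2,\bar f_1,-\bar z)$, we may assume $\RE z\ge0$. Suppose that $z\notin(\omega,\infty)$. Then $f_1,f_2\in H^1$, except that for $z=\omega$ we only have $f_1\in\dot H^1$. The quadratic form of $L_--\omega$ is continuous on $\dot H^1$, so in all cases
\begin{equation}\label{eq:form}
\langle(L_--z)f_1,f_1\rangle+\langle(L_-+z)f_2,f_2\rangle+a\|\phi(f_1+f_2)\|_{L^2}^2=0.
\end{equation}

If $\IM z>0$, the imaginary part of \eqref{eq:form} gives $\|f_1\|_{L^2}=\|f_2\|_{L^2}$. In this case, and also if $z=0$, we infer that $f_1=-f_2$ is a multiple of $\phi$. Then \eqref{eq:mode} forces $z=0$.

If $0<z\le\omega$, we test both equations in \eqref{eq:mode} against $\phi$ and subtract, which gives $\langle f_1+f_2,\phi\rangle=0$. Let $\beta=|\langle f_1,\phi\rangle|^2/\|\phi\|_{L^2}^2$. By \eqref{eq:gap}, the first term in \eqref{eq:form} is at least $-z\beta$, and the second is at least $z\beta$. Hence $f_1+f_2=0$. Then $(L_-+z)f_2=0$, so $f_1=f_2=0$.

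Therefore Assumption~\ref{hyp} can fail only through a mode of real frequency $z>\omega$.

\smallbreak
\emph{Embedded modes.} Let $\Sigma$ be the set of pairs $(\omega,z)$, with $0<\omega\le e_0$ and $z\ge\omega$, for which a mode exists. The matrix $\cV$ is continuous in $\omega\in(0,e_0]$ with values in $L^{3/2}$. Approximating it by bounded, compactly supported matrices, we obtain two standard facts. First, $R_0(z)\cV$ is compact on $L^6\times L^6$, and norm continuous in $(\omega,z)$. Second, its square tends to zero as $z\to\infty$, locally uniformly in $\omega$. So the part of $\Sigma$ lying above any compact subset of $(0,e_0]$ is compact.

The set $\Sigma$ has no point with $\omega=e_0$. Indeed, the system then decouples, $f_2=0$, and $f_1$ is an outgoing solution for $H+W$ at the energy $z-e_0\ge0$. Such solutions vanish at zero energy by assumption, and at positive energy by the Agmon--Kato theorem \cite{Ag}. By the previous step, $\Sigma$ has no point with $z=\omega$ either.

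Suppose that the exceptional values of $\omega$ accumulate in $(0,e_0]$, and let $\omega_0$ be the largest accumulation point. There are $(\omega_l,z_l)\in\Sigma$, with $\omega_l\neq\omega_0$, converging to some $(\omega_0,z_0)\in\Sigma$. Thus $\omega_0<e_0$ and $z_0>\omega_0$. The diagonal entries of $R_0(z)$ have kernels
\[
\frac{e^{i\sqrt{z-\omega}\,|x-y|}}{4\pi|x-y|},\qquad-\frac{e^{-\sqrt{z+\omega}\,|x-y|}}{4\pi|x-y|}.
\]
Hence $e^{-\alpha\langle x\rangle}R_0(z)\cV e^{\alpha\langle x\rangle}$ extends near $(\omega_0,z_0)$ to a holomorphic family $K(\omega,z)$ of Hilbert--Schmidt operators. Let $D=\det_2(1+K)$. For $\omega$ real and $\IM z\ge0$, $D$ vanishes exactly when there is a mode. In particular,
\begin{equation}\label{eq:D}
D(\omega,z)\neq0\quad\text{for $\omega$ real and }\IM z>0.
\end{equation}

We finish with a classical argument of perturbation theory; compare \cite{Ho}. Since $D(\omega_0,\cdot)\not\equiv0$, the zeros of $D$ near $(\omega_0,z_0)$ form finitely many Puiseux branches. One of them can be parametrized as
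\[
\omega=\omega_0\pm s^p,\qquad z=z_0+\sum_{k\ge1}c_ks^k,
\]
in such a way that infinitely many of the points $(\omega_l,z_l)$ correspond to positive values of $s$. Then all the $c_k$ are real.

Suppose that $c_k\neq0$ for some $k$ not divisible by $p$, and take the least such $k$. For $s=\sigma e^{i\pi/p}$ with $\sigma>0$ small, $\omega$ is real and
\[
\IM z=c_k\sin(k\pi/p)\sigma^k+o(\sigma^k)\neq0.
\]
Either $s$ or $\bar s$ then contradicts \eqref{eq:D}. So $z$ is a real power series in $\omega-\omega_0$, and every real $\omega$ near $\omega_0$ is exceptional. This contradicts the maximality of $\omega_0$. \qed

\subsection{Proof of Proposition~\ref{prop:diss}}
Write $N_0u=e^{-i\tau(a|u|^2+b|u|^4)}u$. We have
\[
\|\mathbf 1_{(2\lambda,\infty)}(-\Delta)N_0u^n\|_{L^2}^2\le\|u^n\|_{L^2}^2-\|u^{n+1}\|_{L^2}^2,
\]
so the left hand side tends to zero. Suppose that $|u^n(x_n)|$ stays away from zero along a subsequence, for some points $x_n$. For $n\ge1$, the functions $u^n(\cdot+x_n)$ are bounded in $L^2$, with Fourier support in a fixed ball. A further subsequence thus converges, weakly and locally uniformly, to some $v$ with $v(0)\neq0$. Along it, $N_0u^n(\cdot+x_n)$ converges weakly to $N_0v$. So $v$ and $N_0v$ both have compact Fourier support.

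Restrict these two functions to a line through the origin. They extend to entire functions of exponential type, and $g=a|v|^2+b|v|^4$ extends to an entire function. The quotient $N_0v/v=e^{-i\tau g}$ is entire, hence of exponential type, so $g$ is affine by Hadamard's theorem. As $v$ tends to zero at infinity, $g=0$. The continuous function $|v|$ then takes at most two values on the line, so it vanishes there. This contradicts $v(0)\neq0$. \qed

\end{document}
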